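# Finite Urysohn width does not bound volume growth in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete six-dimensional manifold with positive Ricci curvature and finite Urysohn 4-width which contains, for every $R\ge1$, a ball of radius $R$ and volume at least $cR^{4+\delta}$. Consequently, under non-negative Ricci curvature, finite $k$-width does not imply volume growth of order $k$, for any $k\ge4$ and in any dimension $n\ge k+2$. This was previously known for $k\geq 10$. The main new tool is a surgery along long closed curves which needs very little Ricci curvature in the direction of the curve.

## 1. Introduction

Let $M$ be a complete Riemannian $n$-manifold and let $k\in\mathbb N$. The Urysohn $k$-width $\mathrm{UW}_k(M)$ is the infimum of the numbers $W$ for which $M$ maps continuously to a $k$-dimensional polyhedron with fibres of diameter at most $W$. The uniform volume growth of $M$ is
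$$\mathcal V_M(R):=\sup_{x\in M}\operatorname{Vol}B_R(x).$$
If $\mathrm{Ric}\ge0$, the Bishop–Gromov inequality gives $\mathcal V_M(R)\le\omega_nR^n$, and both quantities measure the dimension of $M$ at large scales. Gromov [4] conjectured that scalar curvature at least 1 bounds $\mathrm{UW}_{n-2}(M)$ and, when $\mathrm{Ric}\geq 0$, also $R^{2-n}\mathcal V_M(R)$. The second conjecture has recently been proved by Ge, by Kong and Zhu, and by Antonelli, and a proof of the first has been announced by OpenAI; see [9] for references.

Following a suggestion of Sun and Wei, Zhu [9, Question 1.3(a)] asked whether the first notion of dimension controls the second:
$$\mathrm{Ric}\ge0,\quad \mathrm{UW}_k(M)<\infty\qquad\Longrightarrow\qquad \mathcal V_M(R)\le CR^k\quad\text{for all }R\ge1. \tag{UV}$$
For non-negative sectional curvature this follows from work of Perelman [7]. Zhu proved (UV) for $k=1$, for $k=n-1$ and for non-collapsed manifolds, and disproved it for $10\le k\le n-2$. The range $2\le k\le9$ is left open in [9, Remark 1.11]. In particular the case $k=n-2$, which links Gromov's two conjectures, is left open for $4\le n\le11$.

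In this paper we show that **(UV) fails for every $k\ge4$ and every $n\ge k+2$** (Theorem 2.12). All these cases follow from one six-dimensional example. We do not treat $k=2,3$. The centres of our large balls go to infinity, as (UV) allows, whereas the examples of [9] grow fast about a fixed point.

As in [9], we lower the width of a thin circle bundle by the surgery of Sha and Yang [8], performed on a net of points. Heuristically, at distance $r$ from the centre this needs a circle of length at most $r^{-2/3}$, and in dimension six the Ricci condition does not let the circle shrink so fast. We therefore use points only on a bounded range of scales. Beyond it we operate along long, almost radial loops, which turn around near a set where the circle collapses. The loops keep the width bounded while a second direction is slowly contracted. We obtain compact pieces with convex boundary $S^3\times S^2$, and we join infinitely many of them.

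Several ingredients are borrowed. The local model of the surgery is the Riemannian Schwarzschild metric, as in Anderson [1]. Warped products with a decaying circle go back to Nabonnand [5]. The conformal change in Lemma 2.5 and the use of Voronoi cells in Lemma 2.8 are adapted from [9]. Lemma 2.6 is a variant of a construction of Colding and Naber [2], and Lemma 2.7 is a variant of one of Perelman [6].

## 2. Main results

### 2.1 General theory

Throughout, $R$ is a large parameter and $\delta,\eta$ are small fixed positive numbers. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $R$, and $A\ll B$ if $A\lesssim R^{-c}B$ for a fixed $c>0$. We fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. The angle $\theta$ has period $2\pi$.

Let $G=G_H+e^{2\beta}g_{S^3}$ on $H\times S^3$, where $\beta$ may depend on both factors. For $X$ tangent to $H$ (horizontal) and $U$ tangent to $S^3$ (vertical),
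$$\begin{aligned}\mathrm{Ric}(X,X)&=\mathrm{Ric}_H(X,X)-3(\nabla_H^2\beta+d\beta^2)(X,X),\qquad \mathrm{Ric}(X,U)=-2XU\beta,\\ \mathrm{Ric}(U,U)&=\mathrm{Ric}^{\rm fibre}(U,U)-(\Delta_H\beta+3|\nabla_H\beta|^2)|U|^2.\end{aligned}\tag{2.1}$$

We begin with the surgery at a point.

**Assumption 2.1.** Let $m\in\{4,5\}$ and let $g=\bar g+\rho^2d\theta^2$ be a warped product on $\{\xi\in\mathbb R^m:|\xi|\le\ell\}\times S^1$. Put $t=|\xi|$, $\rho_0=\rho(0)$ and $g_0=d\xi^2+\rho_0^2d\theta^2$, and measure tensors with $g_0$. There are numbers $F$ and $\sigma\ll1$ such that

- **A)** $g=g_0$ at $\xi=0$, $\ |\partial g|+\ell|\partial^2g|\lesssim F$, and $F\ell\ll1$;
- **B)** $(\rho_0/\ell)^{m-2}\ll\sigma$, $\ F\rho_0\ll R^{-\delta}\sigma$, and $(\rho_0/\ell)^\eta\ge R^{-\delta}$.

Define
$$V=1-\chi(t/\ell)\big(\mathsf m\,t^{2-m}+\sigma(t/\ell)^\eta\big),\qquad g_V=\rho_0^2V\,d\theta^2+V^{-1}dt^2+t^2g_{S^{m-1}}\quad(t\ge t_0),$$
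where $\mathsf m$ and $t_0$ are fixed by $V(t_0)=0$ and $\rho_0V'(t_0)=2$. Eliminating $\mathsf m$ gives
$$2t_0/\rho_0=m-2-(m-2+\eta)\sigma(t_0/\ell)^\eta.$$
So $t_0\asymp\rho_0$, and $t_0$ depends smoothly on the parameters. In the polar coordinates $(\sqrt{t/t_0-1},\theta)$ the metric $g_V$ is smooth on $D^2\times S^{m-1}$, jointly in the parameters. We set
$$\tilde g=g_V+\big(1-\chi(t/4t_0)\big)(g-g_0),\qquad u=(t_0/t)^{m-2}+\sigma(t/\ell)^\eta,\qquad S=\sigma(t/\ell)^\eta t^{-2}.$$
Thus $\tilde g=g$ near $t=\ell$. The ball $\{t<t_0\}$ has been removed from the base, and we call it a *hole*.

**Lemma 2.2.** *Under Assumption 2.1,*

- $\mathrm{Ric}(\tilde g)\gtrsim S$ *for* $t\le4t_0$;
- $\mathrm{Ric}(\tilde g)-\mathrm{Ric}(g)\gtrsim S$ *for* $4t_0\le t\le\ell/2$;
- $|\mathrm{Ric}(\tilde g)-\mathrm{Ric}(g)|\lesssim\sigma\ell^{-2}$ *for* $t\ge\ell/2$.

*In particular $\mathrm{Ric}(\tilde g)>0$ if $\mathrm{Ric}(g)\gg\sigma\ell^{-2}$.*

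*Proof.* The Ricci eigenvalues of $g_V$ are $-\frac12(V''+\frac{m-1}tV')$ and $-\frac{V'}t+(m-2)\frac{1-V}{t^2}$. For $t\le\ell/2$ they equal $\frac\eta2(\eta+m-2)S$ and $(\eta+m-2)S$. For $t\ge\ell/2$ they are $O(\sigma\ell^{-2})$.

For $t\le 2t_0$ we have $\tilde g=g_V$. For $t\ge2t_0$ put $h_1=g_V-g_0$ and $h_2=\tilde g-g_V$. Then $|\partial^ih_1|\lesssim ut^{-i}$ and $|\partial^ih_2|\lesssim Ft^{1-i}$ for $i\le2$. The coordinate expression of the Ricci tensor gives
$$\mathrm{Ric}(g_0+h_1+h_2)=\mathrm{Ric}(g_0+h_1)+\mathrm{Ric}(g_0+h_2)+O(uF/t).$$
The term $\mathrm{Ric}(g_0+h_2)$ equals $\mathrm{Ric}(g)$ for $t\ge4t_0$, and is $O(uF/t)$ otherwise. Finally $uF/t\lesssim F\rho_0t^{-2}+F\ell S\ll S$. ∎

We now perform this surgery in every slice normal to a closed curve.

**Assumption 2.3.** Let $G=N^2dz^2+g_z$ be a six-dimensional $\theta$-invariant metric, where $z$ runs over a circle. Each slice $g_z$ satisfies Assumption 2.1 with $m=4$, radius $\ell(z)$ and a common $\sigma$, in coordinates with $\partial_z\xi=\Lambda(z)\xi$ for a matrix $\Lambda(z)$. Moreover $N=1$ at $\xi=0$. There are positive functions $\kappa,\lambda,\alpha$ of $z$, with $\kappa$ smooth, $|\kappa'|\lesssim\kappa/\ell$ and $(\lambda+\alpha)\ell\ll1$, such that

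- **A)** the following derivative bounds hold:
$$|\partial_zg_z|+\ell|\partial\partial_zg_z|+|\Lambda|+|(\log\ell)'|\lesssim\lambda,$$
$$|\partial_z^2g_z|+|\Lambda'|+|(\log\ell)''|\lesssim\lambda^2+\alpha/\ell,\qquad |\partial N|+|\partial_zN|+\ell|\partial^2N|\lesssim\alpha;$$
- **B)** $\mathrm{Ric}(G)\gtrsim\kappa\,dz^2+R^\delta\sigma\ell^{-2}g_z$, and $\kappa\ell^2\lesssim R^\delta\sigma$;
- **C)** $\alpha(\rho_0+\sigma\ell)+\lambda^2(\rho_0^2/\sigma+\sigma\ell^2)\lesssim R^{-6\delta}\kappa\ell^2$.

Notice that $\kappa$ may be much smaller than the curvature in the normal directions.

**Theorem 2.4** (Surgery along a loop). *Under Assumption 2.3, the manifold obtained by making a hole in every slice has a metric $\tilde G$ of positive Ricci curvature which induces $\tilde g_z$ on the slices and equals $G$ near $t=\ell$.*

*Proof.* Put $\chi_0=\chi(t/4t_0)$, $\zeta=R^{-2\delta}\kappa\ell^2\ll\sigma$, and
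$$Z=\partial_z+\chi_0\,\big((t_0'/t_0)\xi-\Lambda\xi\big)\cdot\partial_\xi,\qquad \tilde N=1+(1-\chi_0)(N-1)-\zeta\chi(t/\ell)(t/\ell)^\eta .$$
For $t\le2t_0$ the field $Z$ preserves $\xi/t_0$, so it is smooth on the new manifold. Define $\tilde G$ by declaring $Z$ normal to the slices and of length $\tilde N$. With $e=Z/\tilde N$ and $\tilde A=(2\tilde N)^{-1}\mathcal L_Z\tilde g_z$, the Gauss–Codazzi and Riccati equations read
$$\begin{aligned}\mathrm{Ric}(e,e)&=-\tilde N^{-1}\tilde\Delta\tilde N-e(\operatorname{tr}\tilde A)-|\tilde A|^2,\qquad \mathrm{Ric}(e,\cdot)=\operatorname{div}\tilde A-d\operatorname{tr}\tilde A,\\ \mathrm{Ric}|_{\rm slice}&=\mathrm{Ric}(\tilde g_z)-\tilde N^{-1}(\tilde\nabla^2\tilde N+\mathcal L_Z\tilde A)+2\tilde A^2-(\operatorname{tr}\tilde A)\tilde A.\end{aligned}$$

For $t\ge4t_0$ we compare these with the same formulas for $G$. By A), the difference $\tilde g_z-g_z=g_V-g_0$ has first $Z$-derivative $O(\lambda u)$, whose spatial derivative is $O(\lambda u/t)$. Its second $Z$-derivative is $O((\lambda^2+\alpha/\ell)u)$. Put $S_z=\zeta(t/\ell)^\eta t^{-2}$. The change in the Ricci tensor has three parts.

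1. The change in the Ricci tensor of the slice, given by Lemma 2.2.
2. The Laplacian and Hessian of the last term of $\tilde N$. These are $O(S_z)$, and $S_z\ll S$. For $t\le\ell/2$ they add at least $cS_z$ to $\mathrm{Ric}(e,e)$, because
$$\Delta_{g_V}t^\eta=\eta t^{\eta-2}\big(tV'+(\eta+2)V\big)\gtrsim t^{\eta-2}$$
and $\tilde g_z$ differs from $g_V$ by $O(F\ell)$ in the scaled $C^1$ norm.
3. Errors $E_1=O\big(u(\lambda^2+\alpha/t)+\lambda\ell S_z\big)$ in the diagonal blocks and $E_2=O(\lambda u/t)$ in the mixed block. The last term of $E_1$ comes from $\zeta'$.

For $t\le4t_0$ we have $u\asymp1$, and the same description applies to $\mathrm{Ric}(\tilde G)$ itself.

Now $ut\lesssim\rho_0+\sigma\ell$, $\ ut^2\lesssim\rho_0^2+\sigma\ell^2$ and $(t/\ell)^\eta\gtrsim R^{-\delta}$. Hence C) gives $|E_1|\ll S_z$ and $|E_2|^2\ll SS_z$. So the sum of the three parts is positive definite for $t\le\ell/2$. For $t\ge\ell/2$ it is absorbed by B), since there $S_z\ll\kappa$ and $S\lesssim\sigma\ell^{-2}$. ∎

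The next lemma transfers curvature from the vertical to the horizontal directions.

**Lemma 2.5.** *Let $G$ be as in (2.1) with $\dim H=3$, let $|\varphi|\le1$, and put*
$$G^\varphi=e^{2\varphi}G_H+e^{2\beta-2\varphi/3}g_{S^3},\qquad \hat G=e^{-2\varphi}G^\varphi.$$
*On horizontal vectors,*
$$\mathrm{Ric}(G^\varphi)=\mathrm{Ric}(G)-\big(\Delta_{\hat G}\varphi+4|d\varphi|_{\hat G}^2\big)G+8\,d\beta\,d\varphi-\tfrac43d\varphi^2 .$$
*The other components change by*
$$O\big(|\nabla^2\varphi|+|d\varphi|^2+|\nabla_H\beta||d\varphi|+|\varphi|(|\Delta_H\beta|+|\nabla_H\beta|^2)\big).$$

*Proof.* Apply (2.1) to $\hat G$, which has $\beta-\frac43\varphi$ in place of $\beta$. Then use
$$\mathrm{Ric}(e^{2\varphi}\hat G)=\mathrm{Ric}(\hat G)-4(\hat\nabla^2\varphi-d\varphi^2)-(\Delta_{\hat G}\varphi+4|d\varphi|^2)\hat G.$$
The horizontal leaves are totally geodesic, so the horizontal Hessians of $\varphi$ cancel. ∎

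To join pieces we use two results of Perelman [6].

**Gluing.** Suppose that two compact manifolds with $\mathrm{Ric}>0$ are glued along isometric boundary components, and that the sum of the second fundamental forms is positive definite. Then the metric can be smoothed with $\mathrm{Ric}>0$, by a change which is arbitrarily $C^0$-small and supported arbitrarily near the seam.

**Neck.** Let $g=ds^2+B(s)^2g_{S^2}$, $0\le s\le\pi l$, be a metric on $S^3$ with sectional curvature greater than 1, and let $(\max B)^{2/3}<\nu<l$. Then $S^3\times[0,1]$ has a metric with $\mathrm{Ric}>0$ and the following boundary. One component is isometric to $g$ and has principal curvatures greater than 1. The other is round of radius $\nu/\lambda$ and has principal curvatures $-\lambda$, for some $\lambda>0$.

**Lemma 2.6.** *Let $g_\tau$, $0\le\tau\le1$, be a smooth path of metrics on a closed connected 5-manifold $X$, with $\mathrm{Ric}>0$ and constant volume. Let $0<c\le1$ and $\nu>0$. Then some cylinder $[0,L]\times X$ with $L\ge1$ has a metric with $\mathrm{Ric}>0$ whose slices are isometric to $(1+c\tau')^2g_\tau$, with $\tau,\tau'$ running from $0$ to $1$. Its first boundary has principal curvatures at least $-\nu$, and its second is strictly convex.*

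*Proof.* Reparametrize the path to be constant near its ends. By Moser's argument [3] we may assume that the volume form is constant. Take
$$dr^2+(1+c\tau)^2g_\tau,\qquad \tau=K^{-1}\log(1+r/T).$$
Since $\partial_\tau g_\tau$ is trace-free, $\mathrm{Ric}(\partial_r,\partial_r)\ge(c/K-C/K^2)(T+r)^{-2}$. The mixed components are $O(K^{-1}(T+r)^{-1})$. The tangential components differ from those of the slices by $O(T^{-2})$. The two boundaries are umbilic, and their principal curvatures with respect to $\partial_r$ lie in $(0,1/T]$. It suffices to take $K$ and $T$ large. ∎

**Lemma 2.7.** *For every $\nu>0$ there is a compact 4-manifold $P$ with $\mathrm{Ric}>0$ whose boundary consists of three spheres. Two are round of radius 1, with principal curvatures at least $-\nu$. The third is strictly convex, rotationally symmetric and positively curved.*

*Proof.* Let $\gamma(v)=v$ near $0$, and let $v\gamma'/\gamma$ decrease from $1$ to $0.99$ on an interval very close to $0$, staying constant afterwards. Then $\gamma$ is concave, and $\gamma(1)$ is as small as we wish.

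Let $v\ge0$ be the height function on a unit 2-hemisphere $S^2_+$. Since $\nabla^2v=-vg_{S^2_+}$, the metric $g_{S^2_+}+\gamma(v)^2g_{S^2}$ is smooth and positively curved. A ball of radius $r\le1$ centred on $\{v=0\}$ has principal curvatures in $(0,\cot r]$. Its boundary is $ds^2+B^2g_{S^2}$, with $B=\gamma(\sin r\,\sin(s/\sin r))$. We have $-B''/B\ge0.99/\sin^2r$, and by integration the same bound holds for $(1-B'^2)/B^2$.

Remove two disjoint such balls of radius $\frac13$ from one of radius $1$, and multiply lengths by $\cot\frac13$. Since $0.99>\cos^2\frac13$ and $\max B$ is arbitrarily small, Perelman's neck can be glued to both inner boundaries. A final rescaling gives $P$. ∎

**Lemma 2.8.** *Let $B$ be a complete Riemannian 5-manifold without boundary, and let $U\subset B$ be an open set which meets every ball of radius $C$. Then $B\setminus U$ maps continuously to a 4-dimensional polyhedron with fibres of bounded diameter in $B$.*

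*Proof.* Take a maximal 1-separated subset of $U$. Its open Voronoi cells are disjoint, star-shaped, uniformly bounded and locally finite, and their union is dense. Triangulate $B$ by simplices of diameter at most 1. In each open 5-simplex choose a point which lies in some cell, and call the set of these points $Q$.

Each cell contains finitely many points of $Q$, and a diffeomorphism compactly supported in the cell moves them into $U$. This gives a diffeomorphism $\Psi$ of $B$ with bounded displacement and $\Psi^{-1}(B\setminus U)\subset B\setminus Q$. Compose $\Psi^{-1}$ with the radial retraction of $B\setminus Q$ onto the 4-skeleton. ∎

### 2.2 Applications and examples

#### The warped product

Let $p>0$ be a small absolute constant and put
$$\delta=\frac p{4000},\qquad \eta=\frac{p\delta}{1000},\qquad r_0=R^{1+1/2000},\qquad r_1=R^{21/20},\qquad s_*=R^{-300/p}.$$
We use polar coordinates $(r,q)$ on $\mathbb R^4$ and $(y,\theta)$ on $S^2$, with $0\le y\le\pi$. We write $s=\sin y$ and $\hat s=(s^2+s_*^2)^{1/2}$. For a positive function $U$ we write $\dot U=r\partial_r\log U$.

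Let $b(r)=R\,b_0(r/R)$. Here $b_0$ is smooth and odd, $b_0'(0)=1$, $b_0'''(0)<0$, $b_0''<0$ on $(0,\infty)$, and $b_0(t)$ is a multiple of $t^p$ for $t\ge1$. Choose smooth positive functions $a,\varepsilon,\mu$ of $r$ as follows.

- For $r\le r_0$, $\mu=R^{501\delta}$. On $[r_0,r_1]$ it decreases to $R^{-2\delta}$, with $\dot\mu\ge-2.6p$ and $|r\partial_r\dot\mu|\le p/100$. On $[2r_1,3r_1]$ it decreases to $s_*^{1.1}$, with $|\dot\mu|+|r\partial_r\dot\mu|\lesssim\log R$. Elsewhere it is constant.
- For $r\le5r_1$, $a=R$ and $\varepsilon=R^{-1-500\delta}$. Then $(\dot a,\dot\varepsilon)$ changes monotonically to $(-p/10,-5p/2)$ and keeps this value until $a=1$. It then changes monotonically to $(p,p)$, and we stop shortly afterwards at $r=r_2$. Both changes take a bounded interval of $\log r$, with $|r\partial_r\dot a|,|r\partial_r\dot\varepsilon|\le p/100$.

Thus $r_2\le R^{11/p}$, $\ \varepsilon/a\gtrsim R^{-27}$ and $b(r_1)\asymp R^{1+200\delta}$. Moreover
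$$a\ll b\ll r,\qquad \varepsilon b^2/a\lesssim R^{-100\delta}\qquad\text{for }r_1\le r\le r_2.\tag{2.2}$$

Let $f(y)$ solve $f_{yy}=-s(\eta\hat s^{\eta-2}+\hat s^{-3/2})$ with $f(0)=f(\pi)=0$. Then $f\asymp s$ and $|f_y|\lesssim1$, with absolute constants.

Let $h=C_0/b(r_1)$, with $C_0$ a large constant. Let $Q_*\subset S^3$ be a maximal $2h$-separated set, let $\varrho=\operatorname{dist}(\cdot,Q_*)$, and put
$$\psi=-c_0h^2\chi(\varrho/h)\big(\varrho^2/h^2+R^{-1/2}\big)^{\eta/2}.$$
On $\mathbb R^3$ the function $k=(|\xi|^2+d^2)^{\eta/2}$ satisfies $\nabla^2k+(\Delta k)I\ge2\eta^2(|\xi|^2+d^2)^{\eta/2-1}I$. So, for a small constant $c_0$, the conformal formula gives
$$\mathrm{Ric}(e^{2\tau\psi}g_{S^3})\ge1\quad(0\le\tau\le1),\qquad \mathrm{Ric}(e^{2\psi}g_{S^3})\gtrsim(\varrho/h+R^{-1/4})^{\eta-2}.\tag{2.3}$$

Let $\chi_i(r)$ rise from $0$ to $1$ on $[ir_1,(i+1)r_1]$, for $i=1,3$. Let $\chi_*(r)\in[0,1]$ be supported in $[R,60r_1]$ and equal to $1$ on $[2R,30r_1]$. Their $j$-th derivatives are taken to be $O(r^{-j})$. On $\{r\le r_2\}\subset\mathbb R^4\times S^2$ define
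$$G=e^{2w}dr^2+a^2dy^2+\rho^2d\theta^2+e^{2\beta}g_{S^3},$$
where
$$\rho=\varepsilon f+\varepsilon\mu\tanh\frac{(a-\varepsilon f_y(0))s}{\varepsilon\mu},\qquad w=-\frac p{20}\chi_1\frac{a^2}{r^2}\hat s^{3/2},\qquad \beta=\log b-c_0\chi_3\frac{a^2}{b^2}\hat s^\eta+\chi_*\psi .$$
The metric is invariant under $y\mapsto\pi-y$. It is smooth, because $\rho$ is odd in $y$ with $\rho_y=a$ at $y=0$, while $w$ and $\beta$ are even. The boundary is strictly convex, because $a$, $\rho$ and $e^\beta$ are proportional to $r^p$ near it. We put $x=as$, which is comparable to the distance from the set $\{s=0\}$ where the circle collapses.

Since $\rho$ is concave in $y$, we have $0\le y\rho_y/\rho\le1$ for $y\le\pi/2$. Since $f_y=f_y(0)-O(y^\eta)$, there is a constant $s_0\in(0,\frac14)$ such that
$$y\rho_y/\rho\ge1-\eta/2\qquad\text{for } r\ge3r_1,\quad s_*/2\le y\le s_0.\tag{2.4}$$

**Proposition 2.9.** *In the orthonormal frame $e_r,e_y,e_\theta$, completed by vertical vectors,*
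$$\mathrm{Ric}(G)\gtrsim\operatorname{diag}(\kappa_r,\kappa_F,\kappa_F,\kappa_S,\kappa_S,\kappa_S),$$
*with the following choices.*

1. *Everywhere, $\kappa_r=(R+r)^{-2}$, $\ \kappa_F=R^{-501\delta}a^{-2}$ and $\kappa_S=(R+b)^{-2}$.*
2. *For $2R\le r\le30r_1$ one may take $\kappa_S=b^{-2}(\varrho/h+R^{-1/4})^{\eta-2}$.*
3. *For $r\ge4r_1$ one may take $\kappa_r=r^{-2}\hat s^{-1/2}$ and $\kappa_S=b^{-2}\hat s^{\eta-2}$, together with $\kappa_F=a^{-2}\hat s^{\eta-2}$ if $s\ge s_*/2$ and $\kappa_F=a^{-2}s_*^{-1.8}$ otherwise. In this region also $\mathrm{Ric}(G)\gtrsim(d_H\beta)^2$ and $|\Delta_H\beta|+|\nabla_H\beta|^2\lesssim\kappa_S$.*

*Proof.* For $r\le R$ the metric is the product of $dr^2+b^2g_{S^3}$, whose curvature is $\asymp R^{-2}$, with a surface. For that surface the bound (2.5) below suffices, so in the other estimates we assume $r\ge R$.

Write $'=a^{-1}\partial_y$ and $v=\log\rho$. From (2.1),
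$$\begin{aligned}
\mathrm{Ric}_{rr}&=-\frac{e_r^2a}{a}-\frac{e_r^2\rho}{\rho}-3\frac{e_r^2e^\beta}{e^\beta}-w''-w'(w'+v'+3\beta'),\\
\mathrm{Ric}_{yy}&=-\rho''/\rho-3(\beta''+\beta'^2)-(w''+w'^2)+E,\\
\mathrm{Ric}_{\theta\theta}&=-\rho''/\rho-v'(3\beta'+w')+E,\\
\mathrm{Ric}|_{S^3}&=\mathrm{Ric}^{\rm fibre}-b_{rr}/b-2b_r^2/b^2-\beta''-\beta'(v'+3\beta'+w')+E+O(h^2r^{-2}),\\
\mathrm{Ric}_{ry}&=-e_r(\rho')/\rho+w'e_rv-3\big(e_r(\beta')+(\beta'-w')e_r\beta\big).
\end{aligned}$$
Each $E$ collects terms with two radial derivatives. It vanishes for $r\le r_0$, and is $O(r^{-2}\log^2R)$ otherwise. So it is $\ll\kappa_F$ and $\ll\kappa_S$.

*The directions $e_y,e_\theta$.* Both summands of $\rho$ are concave in $y$, and $\rho\lesssim\min\{as,\varepsilon(s+\mu)\}$. Hence, with an absolute constant,
$$-\frac{\rho''}\rho\gtrsim a^{-2}\max\Big\{\frac\varepsilon a,\frac s{s+\mu}\Big\}\big(\eta\hat s^{\eta-2}+\hat s^{-3/2}\big).\tag{2.5}$$
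The right side is $\gtrsim a^{-2}\hat s^{-1/2}/(1+\mu)$, and it dominates each stated value of $\kappa_F$. In $\mathrm{Ric}_{\theta\theta}$ the second term is non-negative. In $\mathrm{Ric}_{yy}$ the terms in $w$ are $O(r^{-2}\hat s^{-1/2})$ and occur only for $r\ge r_1$, so they are negligible. The terms in $\beta$ are $O(b^{-2}\hat s^{\eta-2})$ and occur only for $r\geq 3r_1$. They are negligible if $s\ge s_*/2$. If $s\le s_*/2$ they are favourable, since $-\beta''\gg\beta'^2$ there.

*The vertical directions.* Let $k=\hat s^\eta$. Then $k_s=\eta s\hat s^{\eta-2}$ and $k_{ss}=\eta\hat s^{\eta-2}(1-(2-\eta)s^2/\hat s^2)$. With (2.4) this gives
$$k_{yy}+k_yv_y\ge c\hat s^{\eta-2}-C\qquad\text{for } r\ge3r_1.$$
Now $-\beta''-\beta'v'=c_0\chi_3b^{-2}(k_{yy}+k_yv_y)$, and the terms $\beta'^2$ and $\beta'w'$ are negligible in comparison. Also $b_{rr}<0$ and $b_r\le p$. If $c_0$ is small, (2.3) gives all three values of $\kappa_S$.

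*The radial direction.* We have $-r^2U_{rr}/U=\dot U-r\partial_r\dot U-\dot U^2$. Up to $o(1)$, the exponent $\dot\rho$ is a convex combination of $\dot\varepsilon$, $\dot\varepsilon+\dot\mu$ and $\dot a$. Outside $[2r_1,3r_1]$ it follows that $\dot a+\dot\rho\ge-2.6p-o(1)$ and $|r\partial_r\dot\rho|\le p/100+O(p^2)$. So the first three terms of $\mathrm{Ric}_{rr}$ add up to at least $0.3p\,r^{-2}$.

Next, $(\hat s^{3/2})_{yy}\ge\frac34\hat s^{-1/2}-3$ and $-w'v'\ge0$. Therefore
$$\mathrm{Ric}_{rr}\ge c\,p\,r^{-2}(1+\chi_1\hat s^{-1/2}),\tag{2.6}$$
with $c$ absolute. On $[2r_1,3r_1]$ there is an extra error $O\big(r^{-2}\log^2R\cdot\mu/(\mu+s)\big)$. It is negligible for $s\ge R^{-\delta}$, and is absorbed by the term $\hat s^{-1/2}$ for $s\le R^{-\delta}$. So (2.6) holds there too.

*The mixed components.* The component between $e_r$ and $S^3$ is $O(R^{-11/4})$ and vanishes for $r\ge60r_1$. It is negligible.

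Let $\tau$ be the argument of $T=\tanh$ in $\rho$, so that
$$\rho'=\frac\varepsilon af_y+\Big(1-\frac\varepsilon af_y(0)\Big)T_\tau\cos y.$$
The component $\mathrm{Ric}_{ry}$ has three kinds of terms.

- Differentiating $T_\tau$ gives a term whose square is at most $C(-\rho''/\rho)\,r^{-2}\dot\tau^2\tau^2\operatorname{sech}^2\tau$. Outside $[2r_1,3r_1]$ we have $\dot\tau=O(p)$, so this is at most $Cp\,\mathrm{Ric}_{rr}\mathrm{Ric}_{yy}$. On that interval the same conclusion follows by splitting at $s=R^{-\delta}$ as above.
- Differentiating $\varepsilon/a$ gives a term bounded by $Cp/(ra(s+\mu))$, present only for $r\ge5r_1$. For $s\ge s_*/2$ its square is at most $Cp\,\mathrm{Ric}_{rr}\mathrm{Ric}_{yy}$, by (2.5) and (2.6). For $s\le s_*/2$ the same holds because $\mu^{-2}=s_*^{-2.2}\ll s_*^{-2.3}$.
- The remaining terms are $O(a\,r^{-3}\log R)$, present for $r\ge r_1$, and $O(a\,b^{-2}r^{-1}\hat s^{\eta-1})$, present for $r\ge3r_1$. Their squares are $\ll\mathrm{Ric}_{rr}\mathrm{Ric}_{yy}$.

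These constants $C$ are absolute, so the mixed terms are absorbed when $p$ is small. The last assertions in 3 follow from the bounds on $\beta'$ and $\beta''$ just used and from $|\partial_r\beta|\lesssim1/r$. ∎

#### Holes along loops

Put $\bar r_j=10\cdot2^jr_1$ for $j\ge0$, and let $a_j,b_j$ be the values of $a,b$ at $\bar r_j$. Put $Y_0=R^{-50/p}$ and $X_j=a_jY_0$.

We first create radial curvature where the loops will turn. For each $j$ with $a_j\ge50$, let $D^2=(r-\bar r_j)^2+a_j^2y^2$ and
$$\varphi=R^{-9\delta}\frac{a_j^2}{b_j^2}\,\chi(D/s_0)\Big(1+\frac{D^2}{X_j^2}\Big)^{-1/4},\qquad \Phi_j(D)=R^{-9\delta}\frac{a_j^2}{b_j^2}\,X_j^{1/2}(D^2+X_j^2)^{-5/4}.$$
We replace $G$ by $G^\varphi$, and do the same symmetrically near $y=\pi$. We claim that
$$\mathrm{Ric}(G^\varphi)\gtrsim\mathrm{Ric}(G)+\Phi_jG\qquad\text{on }\{D\le s_0\}.\tag{2.7}$$

We have $|\nabla^2\varphi|\lesssim\Phi_j$ and $|d\varphi|^2\ll\Phi_j$. Also $\Phi_j\ll\kappa_S$, because $a\hat s\lesssim D+X_j$ and $Y_0^\eta\ge R^{-\delta}$. By Proposition 2.9(3) and Young's inequality, the vertical error in Lemma 2.5 and the term $d\beta\,d\varphi$ are negligible against the right side of (2.7). The mixed block is unchanged by (2.1), since $\varphi$ does not depend on $q$.

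It remains to consider $-\Delta_{\hat G}\varphi$. Where $D\ge s_0/2$ or $y\le s_*/2$, we have $\Phi_j\ll\kappa_r,\kappa_F$, and there is nothing to prove. Elsewhere, up to $o(\Phi_j)$, the Laplacian is $\varphi_{rr}+a_j^{-2}(\varphi_{yy}+\varphi_y\rho_y/\rho)$. By (2.4),
$$-\Delta_{\hat G}\varphi\ge\tfrac12\Big(2+\frac{y\rho_y}\rho-\frac52-o(1)\Big)\Phi_j\gtrsim\Phi_j.$$
This proves (2.7). We keep the name $G$ for the new metric.

Now fix $j$ with $a_j\ge100$. Choose $Y(r)\in[Y_0,1]$ equal to $1$ on $[1.9\bar r_j,4.1\bar r_j]$ and to $Y_0$ outside $[1.1\bar r_j,7\bar r_j]$, with $|\partial_r^i\log Y|\lesssim r^{-i}\log R$.

Fix a smooth convex plane curve made of the half-lines $[0,\infty)\times\{\pm\frac1{10}\}$ and an arc joining them. Let $\Gamma_i$ be its outer parallel curve at distance $i/a_j$, and let $d_i=\frac1{10}+i/a_j$. For $c\in\{\frac35,1\}$ and each integer $i\ge0$ with $d_i\le c-1/a_j$, take the two graphs
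$$y=(c\pm d_i)Y(r),\qquad \bar r_j\le r\le8\bar r_j .$$
Close them into a loop with the images of the curved part of $\Gamma_i$ under
$$(u_1,u_2)\mapsto\big(\bar r_j+X_ju_1,\ Y_0(c+u_2)\big),\qquad (u_1,u_2)\mapsto\big(8\bar r_j-X_ju_1,\ Y_0(c+u_2)\big).$$

With their mirror images under $y\mapsto\pi-y$, this gives four families of nested loops in the $(r,y)$-strip. Within one family the loops are at distance $\gtrsim Y$ from each other, and on them $Y\lesssim x\lesssim aY$. Together the four families are $O(1)$-dense in $\{2\bar r_j\le r\le4\bar r_j\}$. They meet the supports of the functions $\varphi$ only near $\bar r_j$ and $8\bar r_j$.

To each family we assign an $O(1/b_j)$-dense subset of $S^3$, and we place a copy of the family at each of its points. We choose these points at mutual distance at least $1/b_j$ among all families whose $r$-ranges meet. If $\bar r_j\le60r_1$, we also choose them at distance at least $1/b_j$ from $Q_*$. This can be done successively: take a maximal $C_0/b_j$-separated set, and move each point by at most $C_0/4b_j$ to avoid the boundedly many nearby points already chosen.

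**Lemma 2.10.** *Each of these loops satisfies Assumption 2.3, with $\ell=R^{-10\delta}Y$ and $\sigma=R^{-30\delta}b_j^{-2}$. The corresponding tubes are disjoint.*

*Proof.* Disjointness follows from $\ell\ll Y$. Along the loop $a,b,\varepsilon$ vary by bounded factors. In Fermi coordinates $(z,\xi_1)$ of the strip, $G$ has the form
$$N^2dz^2+d\xi_1^2+e^{2\beta}g_{S^3}+\rho^2d\theta^2,$$
where $\beta$ and $\rho$ now include $\varphi$. Let $(\xi_2,\xi_3,\xi_4)$ be normal coordinates of $S^3$ at the chosen point, multiplied by the value of $e^\beta$ on the loop.

On the tube, $\rho\asymp\varepsilon x/a\lesssim\varepsilon Y$, and Assumption 2.1-A) holds with $F=1/x$. By (2.2),
$$F\rho_0\lesssim\varepsilon/a\lesssim R^{-70\delta}\sigma,\qquad (\rho_0/\ell)^2\lesssim R^{20\delta}\varepsilon^2\lesssim R^{-150\delta}\sigma.\tag{2.8}$$
Since also $\rho_0/\ell\gtrsim R^{-27}$, Assumption 2.1-B) holds.

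Put
$$\kappa=r^{-2}Y^{-1/2}+\Phi_j(r-\bar r_j)+\Phi_{j+3}(r-8\bar r_j),\qquad \kappa_\perp=R^\delta\sigma\ell^{-2}\asymp R^{-9\delta}b^{-2}Y^{-2}.$$
Then $\kappa\lesssim\kappa_\perp$ and $|\kappa'|\lesssim\kappa/\ell$. By Proposition 2.9(3) and (2.7), the Ricci tensor dominates a multiple of the diagonal form with entry $\kappa$ on $e_r$ and $\kappa_\perp$ on $e_r^\perp$.

*The closing arcs.* Here $\kappa\asymp\kappa_\perp$, which gives B). The metric and the curve vary on scales $\gtrsim x$, so A) holds with $\lambda=\alpha=1/x$. Condition C) follows from (2.8) and $\ell/x\lesssim R^{-10\delta}$.

*The graphs.* Put $\lambda=\kappa^{1/2}\log R$ and $\alpha=aY\lambda^2$. Then $(\lambda+\alpha)\ell\ll1$. On the tube, the angle $\vartheta$ between the lines spanned by $\partial_z$ and $e_r$ is $O(x\lambda)$. Hence
$$\kappa_\perp\vartheta^2\lesssim R^{-9\delta}(a/b)^2\kappa\log^2R\ll\kappa,$$
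so the Ricci bound survives the rotation of the frame. This gives B).

The geodesic curvature of the graph is $O(x\lambda^2+|w'|+|\varphi'|)$. Here $|w'|\lesssim ar^{-2}Y^{1/2}\le aY\kappa$ and $|\varphi'|\lesssim x\kappa$, so it is $O(\alpha)$. The Gauss curvature of the strip is $O(\kappa+r^{-2}s^{-1/2})=O(\alpha/\ell)$. Both bounds lose at most a factor $1/\ell$ under differentiation. The Jacobi equation for $N$ then gives the bounds on $N$ in A).

For $U=\beta$ or $U=\log\rho$ we have $|e_rU|\lesssim\lambda$, $|e_r^2U|\lesssim\lambda^2$ and $|U'|\lesssim1/x$, and each further derivative in the direction $e_y$ costs at most a factor $1/x$. With $\vartheta=O(x\lambda)$ and $\partial_{\xi_1}\vartheta=O(\lambda+\alpha\vartheta)$, this gives
$$|\partial_zU|+\ell|\partial\partial_zU|\lesssim\lambda,\qquad |\partial_z^2U|\lesssim\lambda^2+\alpha/\ell .$$
The function $\log\ell$ satisfies the same bounds, so A) holds.

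Finally, the left side of C) divided by $\kappa\ell^2$ is at most
$$C\log^2R\,\big(R^{20\delta}\varepsilon a+R^{10\delta}\sigma a+R^{-150\delta}+\sigma\big).$$
This is $\ll R^{-6\delta}$, because $\varepsilon a\lesssim R^{-100\delta}$ and $\sigma a\lesssim R^{-1}$. ∎

#### Holes at points

The loops are $O(1)$-dense from $r=20r_1$ until $a$ has become bounded. For smaller $r$, choose a maximal 1-separated subset of
$$\{1\le r\le25r_1,\quad x\ge1,\quad q\in Q_*\}$$
in the five-dimensional quotient by the circle. It is $O(1)$-dense in $\{r\le25r_1\}$. For a small constant $c_1$, the balls of radius $2c_1$ about its points are disjoint from each other, from the tubes, and from the supports of the functions $\varphi$ used above.

**Lemma 2.11.** *The metric can be changed inside each of these balls so that it has a hole at the centre and keeps positive Ricci curvature.*

*Proof.* Use $ay$, with $a$ frozen at the centre, as one coordinate. Complete it by Cartesian coordinates on $\mathbb R^4$ if $r\le3R$, and by $r$ and rescaled normal coordinates on $S^3$ otherwise. The definition of $G$ gives, for the quotient metric $\bar g$,
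$$|\partial^2\bar g|+|\partial\bar g|^2\lesssim R^{-3/2}+x^{-2}\mathbf 1_{\{r\ge3r_1\}},\qquad |\partial\rho|+|\partial^2\rho|\lesssim R^{-2-500\delta}.\tag{2.9}$$
For the second bound, note that $\varepsilon/a\asymp R^{-2-500\delta}$ and that the $\tanh$ is exponentially close to 1. Radial derivatives of $\rho$ occur only for $r\ge r_0$, and they are $O(R^{-1+\delta}r_0^{-1}\log R)$. We also have $R^{-2-500\delta}\lesssim\rho\lesssim R^{-1+\delta}$.

Make the coordinates orthonormal at the centre, and let $t$ be their Euclidean norm. Put $d=R^{-150\delta}$ if the centre has $r\le3R$, and $d=R^{-1/4}$ otherwise. Apply Lemma 2.5 with
$$\varphi=R^{-2-450\delta}\chi(t/c_1)(1+t^2/d^2)^{-1/4},\qquad \Phi=R^{-2-450\delta}d^{1/2}(t+d)^{-5/2}.$$
All components of the Ricci tensor change by $O(\Phi)$.

For $t\ge c_1/2$ we have $\Phi\ll\kappa_r,\kappa_F,\kappa_S$, by Proposition 2.9(1). For $t\le c_1/2$ the horizontal block increases by at least $c\Phi$. Indeed $-\Delta_{\mathbb R^5}\varphi\gtrsim\Phi$, while the other terms are $O(c_1\Phi)+o(\Phi)$.

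Moreover $\Phi\ll\kappa_S$. For the first value of $d$ this holds because $\Phi\le R^{-2-150\delta}$. For the second, Proposition 2.9(2) and $bh\lesssim1$ give $\kappa_S\gtrsim h^2(t+d)^{\eta-2}$, where $h^2\asymp R^{-2-400\delta}$. So the vertical and mixed errors are absorbed. The new metric has positive Ricci curvature, and
$$\mathrm{Ric}\gtrsim R^{-2-450\delta}d^{-2}\qquad\text{for }t\le2d.$$

The bounds (2.9) still hold for this metric. A change of coordinates of degree two makes $\bar g=I$ and $\partial\bar g=0$ at the centre. Then Assumption 2.1 holds with
$$m=5,\qquad \ell=d,\qquad F=\rho_0^{-1}R^{-2-500\delta}\lesssim1,\qquad \sigma=R^{-2-460\delta},$$
since $(\rho_0/d)^3\lesssim R^{-9/4+3\delta}\ll\sigma$. Lemma 2.2 concludes the proof. ∎

We denote by $W_R$ the compact manifold obtained by making all the holes of Lemmas 2.10 and 2.11. It has positive Ricci curvature and strictly convex boundary.

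#### The counterexamples

We can now join the manifolds $W_R$.

**Theorem 2.12.** *There are $c,\delta>0$ and a complete connected Riemannian 6-manifold $M$ such that*
$$\mathrm{Ric}>0,\qquad \mathrm{UW}_4(M)<\infty,\qquad \mathcal V_M(R)\ge cR^{4+\delta}\quad\text{for all }R\ge1.$$
*Consequently (UV) fails for every $k\ge4$ and every $n\ge k+2$.*

*Proof.* Call a compact 6-manifold *standard* if it has $\mathrm{Ric}>0$ and its boundary is strictly convex and isometric to $S^3(L)\times S^2(1)$ for some $L$.

*Each $W_R$ extends to a standard manifold.* We deform its boundary metric in two steps.

First, scale the term $c_0(a/b)^2\hat s^\eta$ of $\beta$ linearly to zero. The estimates for the tangential directions in Proposition 2.9 show that the Ricci curvature stays positive. Rescaling by a factor $1+o(1)$ keeps the volume constant.

The metric is now a product. Its second factor is $a^2(dy^2+\hat\rho^2d\theta^2)$, with $a\lesssim1$ and positive curvature. Deform $\hat\rho$ linearly to $\sin y$ and $a$ to $\frac12$, adjusting the radius of $S^3$ to preserve the volume. Lemma 2.6 with $c=1$ and Perelman's gluing give the extension. Along it, the $S^2$-factors have diameter bounded independently of $R$.

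By applying Lemma 2.6 to paths of round products, we can increase $L$ to any larger value, again with bounded $S^2$-factors.

*Two standard manifolds lie in a third.* We may assume that they have the same $L$. Take $P$ from Lemma 2.7 with $\nu$ small, scale it by $L$, and glue the two manifolds to the round boundary components of $P\times S^2(1)$. A $C^2$-small warping of $S^2$ near the remaining boundary makes that boundary strictly convex, without changing its metric. Its $S^3$-factor is rotationally symmetric, so it can be deformed to a round sphere through positively curved metrics, by interpolating the profile. Lemma 2.6 then makes the union standard.

Adding the pieces $W_{2^i}$, $i\ge i_0$, one at a time, we obtain a manifold $M$ with $\mathrm{Ric}>0$. It is complete, because every step adds a collar of width at least 1. The smoothings are $C^0$-small, so we ignore them when estimating distances and volumes.

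*Width.* Consider the same union before the holes are made. The rotation of $\theta$ acts on it isometrically. Indeed, in the paths above the volume densities depend only on $y$ or only on $q$, so Moser's diffeomorphisms can be taken to move only that variable. The orbits have bounded length. The quotient $B$ is a 5-manifold with boundary, and it carries a complete continuous Riemannian metric.

There is a natural continuous map $\pi:M\to B$, whose image is the complement of the holes. Away from the cores $\{t<2t_0\}$, our modifications change lengths by a bounded factor. A path which crosses a core can be diverted along $\{t=2t_0\}$. This costs a bounded multiple of its length inside $\{t<\ell\}$, since $t_0\ll\ell$. Therefore
$$d_M(x_1,x_2)\le C\big(1+d_B(\pi x_1,\pi x_2)\big),\tag{2.10}$$
with one constant $C$ for all of $M$.

Every point of $B$ is at bounded distance from a hole or from $\partial B$. In $W_R$ this is ensured by the points for $r\le25r_1$, and then by the loops until $a\lesssim1$. Everywhere else the $S^2$-factors are bounded. Hence the complement of $\pi(M)$ in the double of $B$ is open and meets every ball of some fixed radius. Replace the metric of the double by a smooth bi-Lipschitz equivalent one. Lemma 2.8 and (2.10) give $\mathrm{UW}_4(M)<\infty$.

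*Volume.* The region $\{r\le R,\ s\ge\frac12\}$ of $W_R$ has diameter $\lesssim R$, by (2.10). Outside the cores its quotient has volume $\asymp R^5$, and its circles have length $\asymp\varepsilon\mu=R^{-1+\delta}$. So $\mathcal V_M(CR)\gtrsim R^{4+\delta}$ for $R=2^i$, $i\geq i_0$. Since $\mathcal V_M$ is monotone, the stated bound follows.

Finally, $M\times\mathbb R^{k-4}\times T^{n-k-2}$ has dimension $n$, non-negative Ricci curvature and finite $k$-width, and its uniform volume growth is at least $cR^{k+\delta}$. ∎
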